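\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Dir}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}[2]{D(#1\,\|\,#2)}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\supp}{\operatorname{supp}}

\title{Dominant Singular Vectors of Nonnegative Tensors\\ beyond the Perron--Frobenius Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Perron--Frobenius theorem for the $\ell^{p_1,\dots,p_m}$-singular vectors of a nonnegative tensor requires $\sum_i 1/p_i\le1$. We introduce a branching power method and prove global guarantees for it for all exponents. In quasi-polynomial time it computes the dominant singular value up to an arbitrarily small relative perturbation of the exponents, taken with respect to any weights. It computes the dominant singular value and vectors themselves whenever they have an entropic gap. We deduce a quasi-polynomial time approximation scheme for the log-Sobolev constant of every finite reversible Markov chain. Finally, when $q$ and the conjugate of $p$ are integers, we approximate the hypercontractive $p\to q$ norm of any nonnegative matrix with $N$ entries within any factor larger than one in time $\exp(N^{o(1)})$.
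\end{abstract}

\section{Introduction}
Best rank-one approximations, mixed matrix norms and hypercontractive inequalities all lead to the maximization of a multilinear form over a product of spheres. The critical points of this problem are the singular vectors of a tensor \cite{Lim}. When the tensor is nonnegative, Perron--Frobenius theory identifies the global maximizer and shows that the power method finds it \cite{BV,Boyd,FGH}. Gautier, Tudisco and Hein \cite{GTH} unified this theory under the single condition $\rho(A)\le1$, where $A$ is a homogeneity matrix that depends only on the exponents.

Let us illustrate the condition for a nonnegative tensor $T$ of order three and the quotient
\[
\Phi(x,y,z)=\frac{\sum_{i,j,k}T_{i,j,k}\,x_iy_jz_k}{\|x\|_p\|y\|_q\|z\|_r}.
\]
Here $\rho(A)\le1$ means $1/p+1/q+1/r\le1$, which excludes the Euclidean case $p=q=r=2$. The conclusions of the theory do fail there. If the only nonzero entries are $T_{1,1,1}=1$ and $T_{2,2,2}=2$, then the positive singular vector has the smallest of the three positive singular values, and the power method converges to the value $1$ from an open set of starting points. In general, computing the maximum exactly is NP-hard, even for nonnegative tensors \cite{HL}.

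For matrices the excluded range is that of the hypercontractive norms $\|T\|_{p\to q}$, $p<q$. These norms determine the log-Sobolev constant of a reversible Markov chain. Saloff-Coste asked whether that constant can be computed or estimated \cite[Section 2.2.2]{SC}, and this question motivated the extension of the power method in \cite{GHT}.

In this paper we give global algorithms for the excluded range. The first applies to every nonnegative tensor and all exponents. Its error is an arbitrarily small fraction of the relative entropy between the solution and the starting point, and its running time is quasi-polynomial. We then show that the error can be removed under a gap condition, which holds automatically when $\rho(A)<1$ but does not itself require that restriction on the exponents. We also obtain an approximation scheme for the log-Sobolev constant. A second algorithm needs neither a gap nor a perturbation. It applies to matrices with integer dual exponents, including the $2\to4$ norm.

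The main idea is to allow the power method to guess a few entries of the tensor and to combine earlier iterates. Each guess brings the iterate closer to the unknown solution, but it also localizes that solution, which may lower its value. We order the guesses by the ratio between these two effects. If no iterate has a large value, this ratio can be increased geometrically. It only has to range over a polylogarithmic interval, so polylogarithmically many guesses suffice.

\section{Preliminaries}\label{sec:prelim}
In this section we rewrite the singular value problem in terms of entropy and define the algorithm.

Let $0\ne T\in\R_+^{N_1\times\dots\times N_m}$, $m\ge2$, and put $N=N_1\cdots N_m$. We assume $N\ge3$. Let $p_1,\dots,p_m\in(1,\infty)$, $a_i=1/p_i$ and $p_i'=p_i/(p_i-1)$. Products and powers of vectors are entrywise. Set
\[
f_T(x)=\sum_jT_j\,x_{1,j_1}\cdots x_{m,j_m},\qquad
\Sp=\{x=(x_1,\dots,x_m): x_i\ge0,\ \|x_i\|_{p_i}=1\},
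\]
and $r(T)=\max_{\Sp}f_T$. This is the spectral radius, and the norm, associated in \cite{GTH} with the shape partition $\{\{1\},\dots,\{m\}\}$. A maximizer $u\in\Sp$ is called \emph{dominant}. The homogeneity matrix is $A=\operatorname{diag}(p_i'-1)(\mathbf 1\mathbf 1^\top-I)$. Testing it on the vector $(a_i)$ shows that $\rho(A)\le1$ if and only if $\sum_ia_i\le1$, and likewise with strict inequalities.

A \emph{law} is a probability distribution $\mu$ on $\Omega=\{j:T_j>0\}$. We write $\mu_i$ for its $i$-th marginal and $\mu_0=\mu$. Entropy, relative entropy and mutual information are denoted by $H$, $D$ and $I$, with natural logarithms. Define
\[
\Psi(\mu)=\sum_j\mu(j)\log T_j+H(\mu)-\sum_{i=1}^ma_iH(\mu_i),\qquad
x(\mu)=(\mu_1^{a_1},\dots,\mu_m^{a_m})\in\Sp,
\]
and $\phi(\mu)=\log f_T(x(\mu))$. For $x\in\Sp$ with $f_T(x)>0$, let
\[
G_x(j)=\frac{T_j\,x_{1,j_1}\cdots x_{m,j_m}}{f_T(x)},\qquad
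d(\mu,x)=\sum_{i=1}^ma_i\KL{\mu_i}{x_i^{p_i}}.
\]
The following duality is standard; see \cite{CC,FG}.

\begin{lem}\label{dual}
Whenever $\supp\mu\subset\supp G_x$,
\begin{equation}\label{id}
\KL{\mu}{G_x}=d(\mu,x)-\Psi(\mu)+\log f_T(x).
\end{equation}
Consequently $\Psi(\mu)\le\phi(\mu)\le\log r(T)$ and $\Psi(G_x)\ge\log f_T(x)$. If $u$ is dominant, then $G_u$ has marginals $u_i^{p_i}$, $\Psi(G_u)=\log r(T)$, and
\begin{equation}\label{BL}
\KL{\mu}{G_u}\ge d(\mu,u)\qquad\text{for all laws }\mu.
\end{equation}
\end{lem}
\begin{proof}
Expanding the logarithms gives \eqref{id}. The next two claims are the cases $x=x(\mu)$ and $\mu=G_x$. For dominant $u$, the case $\mu=G_u$ forces $d(G_u,u)=0$ and $\Psi(G_u)=\log r(T)$. Finally, \eqref{BL} follows from \eqref{id} and $\Psi\le\log r(T)$.
\end{proof}

\begin{defi}[Entropic gap]
A dominant $u$ has \emph{gap} $\gamma>0$ if $\KL{\mu}{G_u}\ge(1+\gamma)\,d(\mu,u)$ for all laws $\mu$.
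\end{defi}

The algorithm uses two operations on laws. The first is $\Gamma(Q)=G_{x(Q)}$. It is a shifted power step: when all $p_i=2$, it acts on $x(Q)$ exactly as the shifted iteration of \cite[Section 3]{GTH}. The second replaces one marginal and keeps the conditional laws:
\[
(Q\triangleleft_i\tilde Q)(j)=Q(j)\,\frac{\tilde Q_i(j_i)}{Q_i(j_i)}\quad\text{if }Q_i(j_i)>0,
\qquad (Q\triangleleft_i\tilde Q)(j)=\tilde Q(j)\quad\text{otherwise}.
\]

\begin{defi}[Branching power method]
Let $w\in\Sp$ be positive. A \emph{program} of length $S$ is a sequence of laws $G_w=Q^0,Q^1,\dots,Q^S$ in which each term after the first is one of the following:
\begin{enumerate}[$\quad(a)$]
\item a point mass on $\Omega$;
\item $\Gamma(Q)$ for an earlier term $Q$;
\item $Q\triangleleft_i\tilde Q$ for earlier terms $Q,\tilde Q$ and some $i\in\{1,\dots,m\}$.
\end{enumerate}
The \emph{branching power method} with parameters $(w,S)$ finds a law $Q$ that maximizes $\phi$ among the terms of all programs of length at most $S$. It returns $x=x(\Gamma(Q))$.
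\end{defi}

We denote the maximal value of $\phi$ by $\Lambda$. By Lemma \ref{dual},
\begin{equation}\label{output}
\log f_T(x)\ge\Psi(\Gamma(Q))\ge\Lambda\ge\log f_T(w).
\end{equation}
There are at most $(N+S+mS^2)^S$ programs of length $S$, so the method takes $(NS)^{O(S)}$ operations for fixed $m$. We count arithmetic operations, comparisons and real powers. Programs involve no subtractions, and relative errors grow by a factor $O(m)$ per term. For rational data our bounds therefore also hold in the bit model, up to a factor polynomial in the input length.

Finally, for positive $w\in\Sp$ and exponents $q=(q_1,\dots,q_m)$, define the weighted norm
\[
\|T\|_{q,w}=\max\Big\{f_T(w_1g_1,\dots,w_mg_m):\ g_i\ge0,\ \sum_kw_{i,k}^{p_i}\,g_{i,k}^{q_i}\le1\text{ for all }i\Big\}.
\]
Thus $g_i$ is measured in $L^{q_i}$ of the probability vector $w_i^{p_i}$, and $\|T\|_{p,w}=r(T)$ for every $w$.

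\section{Main results}\label{sec:main}
In this section we state our four results and compare them with earlier work. The proofs are given in Section \ref{sec:proofs}, using the lemmas of Sections \ref{sec:states}--\ref{sec:trees}.

The first result requires no assumption on the exponents or on the zero pattern of $T$.

\begin{thm}\label{thmA}
For $m\ge2$ and $\eps\in(0,1)$ there is $C=C(m,\eps)$ with the following property. Let $w\in\Sp$ be positive, $0<\delta\le1/2$ and $S\ge(\delta^{-1}\log N)^C$. Then the output $x$ of the branching power method satisfies:
\begin{enumerate}[(i)]
\item $\log f_T(x)\ge\Psi(\nu)-\eps\,d(\nu,w)-\delta$ for every law $\nu$.
\item $e^{-\delta}\,\|T\|_{p/(1-\eps),w}\le f_T(x)\le\|T\|_{p,w}=r(T)$.
\item $\log r(T)-\log f_T(x)\le\eps\sum_ia_i\KL{u_i^{p_i}}{w_i^{p_i}}+\delta$ for every dominant $u$.
\end{enumerate}
\end{thm}
\begin{proof}
See Section \ref{sec:proofs}.
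\end{proof}

For fixed $m$, $\eps$ and $\delta$ the running time is $\exp((\log N)^{O(1)})$. The errors in (ii) and (iii) do not involve the dimension. For example, let $w$ be a positive singular vector with value $\lambda$. If $\rho(A)\le1$, then $w$ is dominant by \cite[Theorem 3.2]{GTH}. For arbitrary exponents, (ii) provides a test. The method either finds $x$ with $f_T(x)>e^\delta\lambda$, or certifies that $\|T\|_{p/(1-\eps),w}\le e^{2\delta}\lambda$. Equivalently, it decides hypercontractive and Brascamp--Lieb inequalities on finite probability spaces, with arbitrarily small slack in the exponents and in the constant.

The efficient algorithms that we know for $\rho(A)>1$ have guarantees of a different kind. Some lose a polynomial factor \cite{BGGLT,HT}. Others have an additive error proportional to an auxiliary norm, which can exceed $r(T)$ by a polynomial factor \cite{ABH,BKS,BH}. The global result of \cite{GHT} requires a small Birkhoff contraction ratio.

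Our second result removes the perturbation when there is a gap.

\begin{thm}\label{thmB}
For $m\ge2$ and $\gamma>0$ there is $C=C(m,\gamma)$ with the following property. Suppose that some dominant $u$ has gap $\gamma$. Let $w_{i,k}=N_i^{-a_i}$, $0<\delta\le1/2$ and $S\ge(\delta^{-1}\log N)^C$. Then the output $x$ of the branching power method satisfies
\[
e^{-\delta}\,r(T)\le f_T(x)\le r(T).
\]
If $u$ is positive, then also $\sum_ia_i\KL{x_i^{p_i}}{u_i^{p_i}}\le\delta/\gamma$.
\end{thm}
\begin{proof}
See Section \ref{sec:proofs}.
\end{proof}

By \eqref{BL}, dominance alone gives gap $0$. If $\rho(A)<1$, then every tensor has gap $(\sum_ia_i)^{-1}-1$, because $\KL{\mu_i}{u_i^{p_i}}\le\KL{\mu}{G_u}$. Thus the hypothesis under which \cite[Theorem 3.3(ii)]{GTH} proves linear convergence is a special case of ours, although the ordinary power method is much faster there. The gap is a property of $u$ alone, and $T$ may have many other local maximizers.

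Next, let $P$ be an irreducible Markov chain on $n\ge2$ states that is reversible with respect to $\pi$. Put $\pi_*=\min_k\pi_k$, $\Dir(f)=\frac12\sum_{k,l}\pi_kP_{kl}(f_k-f_l)^2$ and $\Ent(f^2)=\EE_\pi[f^2\log(f^2/\EE_\pi f^2)]$. The \emph{log-Sobolev constant} $\alpha$ is the largest number such that $\alpha\Ent(f^2)\le\Dir(f)$ for all $f$.

\begin{thm}\label{thmC}
For every $\eps>0$ there are $C=C(\eps)$ and a deterministic algorithm that computes $\alpha$ within a factor $1+\eps$. It computes the spectral gap of $P$ and then performs at most $C\log(2+\log(1/\pi_*))$ tests. Each test consists of one matrix exponential and $\exp((\log2n)^C)$ operations.
\end{thm}
\begin{proof}
See Section \ref{sec:proofs}.
\end{proof}

Comparison with the $L^2$ mixing time determines $\alpha$ within a factor of order $\log\log(1/\pi_*)$ \cite[Corollary 3.11]{DSC}. A computable lower bound is given in \cite{GHT}. Faust and Fawzi \cite{FF} construct semidefinite lower bounds that converge to $\alpha$, but without a rate. To our knowledge, Theorem \ref{thmC} is the first approximation scheme for $\alpha$ with a proven subexponential running time.

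Our last result concerns matrices and needs neither a gap nor a perturbation.

\begin{thm}\label{thmD}
Let $1<p<q<\infty$ be such that $p'$ and $q$ are integers, and let $\delta>0$. There are $C=C(p,q,\delta)$ and a deterministic algorithm that, given a nonnegative matrix $T$ with $N$ entries, finds $x\ne0$ with
\[
\|Tx\|_q\ge(1-\delta)\,\|T\|_{p\to q}\,\|x\|_p
\]
in at most $\exp\big(\exp(C(\log N)^{2/3})\big)=\exp(N^{o(1)})$ operations.
\end{thm}
\begin{proof}
See Section \ref{sec:proofs}.
\end{proof}

For $p=2$ this approximates the largest $\ell^2$-eigenvalue of the tensor $\sum_kt_k^{\otimes q}$, where the $t_k$ are the rows of $T$. Fast algorithms for nonnegative matrices are available when $p\ge q$ \cite{OV,PS}, and \cite{OV} notes that no polynomial time algorithm is known when $p<q$. For signed matrices, a constant factor approximation of the $2\to4$ norm is hard under the Small-Set Expansion Hypothesis \cite{BBHKSZ}. Theorem \ref{thmD} shows that for nonnegative matrices no fixed factor larger than one is NP-hard, unless 3SAT can be solved in time $\exp(n^{o(1)})$.

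Two limitations should be stated. We do not obtain a $(1+\delta)$-approximation of $r(T)$ for all tensors and all exponents without a gap, and we leave this open. Also, we treat only the singular value problem, in which each mode has its own vector.

Several ingredients of the proofs have precedents. Guessing the leaves of a small tree is the basis of the densest subgraph algorithm of \cite{BCCFV}, and conditioning against an entropy potential is used in \cite{BRS}. The operation $\triangleleft_i$ is a step of iterative proportional fitting \cite{Csiszar}, and our use of it is a form of the conditional copy construction of \cite{ZY}. The ordering in Lemma \ref{chain} is modelled on the Harder--Narasimhan filtration \cite{HN}. Lemma \ref{tight} sharpens, for small defects, the tightening argument of Rothaus \cite{Rothaus}. Section \ref{sec:trees} combines information bounds for broadcasting on trees \cite{EKPS} with soft covering \cite{Wyner}.

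\section{States and their extensions}\label{sec:states}
In this section we analyze programs by comparing them with a target law that is revealed gradually.

\begin{defi}[State]
A \emph{state} $\Sigma$ is a random pair, taking finitely many values, that consists of a law $\mu$ and a program whose last term $Q$ satisfies $\supp\mu\subset\supp Q$. For $i=0,\dots,m$ we set
\[
H_i=\EE H(\mu_i),\qquad R_i=\EE\KL{\mu_i}{Q_i},\qquad \psi=\EE\Psi(\mu).
\]
A state $\tilde\Sigma$ is an \emph{$s$-extension} of $\Sigma$ if the two are coupled so that $\EE[\tilde\mu\mid\Sigma]=\mu$ and the program of $\tilde\Sigma$ is obtained from that of $\Sigma$ by appending at most $s$ terms.
\end{defi}

The law $\mu$ is what remains of the target, $Q$ is the algorithm's estimate of it, and $R_i$ is the error. Extensions can be composed, and their lengths add. Since entropy is concave and the first term of $\Psi$ is linear, every extension satisfies
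\begin{equation}\label{psi}
\tilde H_i\le H_i,\qquad \tilde\psi-\psi=\sum_{i=1}^ma_i(H_i-\tilde H_i)-(H_0-\tilde H_0).
\end{equation}

\begin{lem}\label{moves}
Let $\Sigma$ be a state.
\begin{enumerate}[(i)]
\item There is a $1$-extension in which $\hat\mu=\hat Q$ is a point mass.
\item There is a $1$-extension with $\hat\mu=\mu$ and $\hat R_0=\sum_{i\ge1}a_iR_i-\psi+\EE\phi(Q)$.
\item If $\tilde\Sigma$ is an $s$-extension and $1\le i\le m$, then there is an $(s+1)$-extension $\hat\Sigma$ with
\[
H_0-\hat H_0=H_i-\tilde H_i,\qquad R_0-\hat R_0=R_i-\tilde R_i .
\]
\end{enumerate}
\end{lem}
\begin{proof}
For (i), draw $j$ from $\mu$ and append the point mass at $j$. For (ii), append $\Gamma(Q)$ and use \eqref{id} with $x=x(Q)$.

For (iii), put $\hat\mu=\mu\triangleleft_i\tilde\mu$ and append $\hat Q=Q\triangleleft_i\tilde Q$ to the program of $\tilde\Sigma$. We have $\supp\tilde\mu\subset\supp\mu$. Hence $\hat\mu$ is linear in $\tilde\mu$, so $\EE[\hat\mu\mid\Sigma]=\mu$, and $\supp\hat\mu\subset\supp\hat Q$. Write $\mu^k$ and $Q^k$ for the conditional laws given $j_i=k$. By the chain rule,
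\[
H(\hat\mu)=H(\tilde\mu_i)+\sum_k\tilde\mu_i(k)H(\mu^k),\qquad
\KL{\hat\mu}{\hat Q}=\KL{\tilde\mu_i}{\tilde Q_i}+\sum_k\tilde\mu_i(k)\KL{\mu^k}{Q^k}.
\]
Since $\EE[\tilde\mu_i\mid\Sigma]=\mu_i$, the two sums have expectations $H_0-H_i$ and $R_0-R_i$.
\end{proof}

Part (iii) turns progress on one marginal into the same progress on the whole law. The next lemma uses it to reveal the target in stages. The number $\kappa_l$ is the price, in units of error, of one unit of entropy at stage $l$.

\begin{lem}\label{chain}
Let $\kappa_0>\dots>\kappa_L=0$ and $\tau>0$, let $k\ge0$ be an integer, and let $\Sigma=\Sigma^{-1}$ be a state with $R_0\le k\tau$. Then there are successive extensions $\Sigma^0,\dots,\Sigma^L$, of total length at most $s(L,k)=2\binom{L+k}{L}-1$, such that:
\begin{enumerate}[(i)]
\item $R_0^{l-1}-R_0^l\ge\kappa_l(H_0^{l-1}-H_0^l)$ for $0\le l\le L$.
\item $R_i^l-R_i^{l+1}\le\kappa_l(H_i^l-H_i^{l+1})+\tau$ for $0\le l<L$ and $1\le i\le m$.
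\item $R_0^l\le\sum_{i\ge1}a_iR_i^l-\psi^l+\EE\phi(Q^l)+\tau$ for $0\le l<L$.
\item In $\Sigma^L$, the laws $\mu^L$ and $Q^L$ are the same point mass.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $L+k$. If $L=0$, take $\Sigma^0$ from Lemma \ref{moves}(i).

Let $L\ge1$. Apply the induction hypothesis to $\Sigma$, with prices $\kappa_1,\dots,\kappa_L$ and the same $k$. Call the resulting states $\Sigma^1,\dots,\Sigma^L$ and put $\Sigma^0=\Sigma$. All the claims hold except possibly (ii) and (iii) for $l=0$. If these also hold, we are done, as $s(L-1,k)\le s(L,k)$.

Otherwise, Lemma \ref{moves}(iii) or Lemma \ref{moves}(ii) gives an extension $\hat\Sigma$ of $\Sigma$, of length at most $s(L-1,k)+1$, with
\begin{equation}\label{gain}
R_0-\hat R_0>\kappa_0(H_0-\hat H_0)+\tau .
\end{equation}
Then $0\le\hat R_0<(k-1)\tau$. Discard $\Sigma^0,\dots,\Sigma^L$ and apply the induction hypothesis to $\hat\Sigma$, with all the prices and with $k-1$. The new states extend $\Sigma$. Adding \eqref{gain} to their property (i) for $l=0$ gives that property relative to $\Sigma$. The total length is at most $s(L-1,k)+1+s(L,k-1)=s(L,k)$.
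\end{proof}

We will use geometrically decreasing prices.

\begin{cor}\label{geo}
Let $0<\eta\le1$, $K\ge1$ and $h>0$, and let $\Sigma$ be a state with $R_0\le h$. The conclusions of Lemma \ref{chain} hold with $\kappa_0=K$, with some
\[
1\le L\le2+\frac2\eta\max\Big\{0,\log\frac{K\log N}{\eta h}\Big\},\qquad \tau\le\frac{\eta h}{mL},
\]
and with total length at most $2\big(e(2+m/\eta)\big)^L$. Moreover $h\ge R_0^0\ge\dots\ge R_0^L=0$, and
\begin{equation}\label{price}
\kappa_l(H_0^l-H_0^{l+1})\le
\begin{cases}(1+\eta)(R_0^l-R_0^{l+1}),&l<L-1,\\ \eta h,&l=L-1.\end{cases}
\end{equation}
\end{cor}
\begin{proof}
Take $\kappa_l=K(1+\eta)^{-l}$ for $l<L$, where $L\ge1$ is minimal with $\kappa_{L-1}\log N\le\eta h$. Take $k=\lceil mL/\eta\rceil$ and $\tau=h/k$, and use $\binom{L+k}L\le(e(L+k)/L)^L$. The last claims follow from Lemma \ref{chain}(i) and $0\le H_0\le\log N$.
\end{proof}

\section{Log-Sobolev inequalities with a small defect}\label{sec:LS}
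In this section we prepare the proof of Theorem \ref{thmC}. Let $P_t=e^{t(P-I)}$ and let $\lambda$ be the spectral gap of $P$. Expectations and norms refer to $\pi$. We use three known facts \cite[Lemma 3.1, Corollary A.4 and Theorem 3.5]{DSC}, the last of which goes back to Gross \cite{Gross}. For an absolute constant $c>0$ and all $q\ge2$,
\begin{equation}\label{known}
\alpha\le\frac\lambda2,\qquad \alpha\ge\frac{c\,\lambda}{\log(2/\pi_*)},\qquad
\|P_t\|_{2\to q}\le1\quad\text{if }e^{4\alpha t}\ge q-1 .
\end{equation}
The next lemma is the change of measure of Donsker and Varadhan \cite{DV}.

\begin{lem}\label{coupling}
Let $f>0$, $\EE f^2=1$, $t>0$ and $G(k,l)=\pi_kP_t(k,l)$. There is a distribution $\nu$ on pairs, with both marginals equal to $f^2\pi$, such that $\KL\nu G\le\Ent(f^2)+t\Dir(f)$.
\end{lem}
\begin{proof}
The continuous time chain with jump rates $P_{kl}f_l/f_k$ is reversible with respect to $f^2\pi$. The relative entropy of its stationary path law on $[0,t]$, with respect to that of the original chain, equals
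\[
\Ent(f^2)+t\sum_{k,l}\pi_kf_k^2P_{kl}\Big(\frac{f_l}{f_k}\log\frac{f_l}{f_k}-\frac{f_l}{f_k}+1\Big).
\]
The logarithmic terms cancel by reversibility, and the remaining sum is $\Dir(f)$. Let $\nu$ be the joint law at times $0$ and $t$, and use data processing.
\end{proof}

\begin{lem}\label{tight}
For $\eps\in(0,1)$ there is $\delta_0=\delta_0(\eps)\in(0,1]$ with the following property. If $C\ge2/\lambda$ and $\Ent(f^2)\le C\Dir(f)+\delta_0\EE f^2$ for all $f$, then $\alpha\ge(1-\eps)/C$.
\end{lem}
\begin{proof}
Let $\chi(s)=s^2\log s^2-s^2+1$. Then $\Ent(f^2)\le\EE\chi(f)$ for all $f\ge0$, and $\chi(1+g)=2g^2+O(|g|^3)$ near $g=0$. Choose $\eta\in(0,1/2)$ with $(1-\eps)\chi(1+g)\le(2-\eps)g^2$ for $|g|\le\eta$. For $g\ge-1$, let $g_1$ be the nearest point to $g$ in $[-\eta,\eta]$, and let $g_2=g-g_1$. There is $M=M(\eps)\ge0$ such that
\begin{equation}\label{pointwise}
(1-\eps)\chi(1+g)\le2g_1^2+g_2^2(\log g_2^2+M)\qquad\text{for all }g\ge-1 .
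\end{equation}
Indeed, by continuity \eqref{pointwise} holds with $M=0$ when $|g_2|$ is small. On the remaining range, $[(1-\eps)\chi(1+g)-g_2^2\log g_2^2]/g_2^2$ is continuous and tends to $-\infty$ as $g\to\infty$, so it is bounded above.

Now let $f\ge0$ and $\EE f^2=1$. We must show that $(1-\eps)\Ent(f^2)\le C\Dir(f)$. This is immediate if $\Ent(f^2)\ge\sigma^2:=\delta_0/\eps$, so assume the opposite. Jensen's inequality gives
\[
\Ent(f^2)\ge-2\log\EE f\ge2(1-\EE f)=\|f-1\|_2^2,
\]
hence $\|f-1\|_2\le\sigma$. Choose $\delta_0$ so small that $2\sigma<\eta$ and $16\sigma^2\le e^{-M-1}$.

For $g=bf-1$ and $|b-1|\le2\sigma$ we have $|\EE g_1-(b-1)|\le b\sigma<2\sigma$. By continuity we can choose $b$ in this range with $\EE g_1=0$. Then $\|g_2\|_2\le\|g\|_2\le4\sigma$. The Poincar\'e inequality for $g_1$ and the hypothesis for $g_2$ give
\[
C\Dir(g_1)\ge2\EE g_1^2,\qquad C\Dir(g_2)\ge\EE[g_2^2(\log g_2^2+M)].
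\]
Both $g_1$ and $g_2$ are nondecreasing functions of $g$, so $\Dir(g)\ge\Dir(g_1)+\Dir(g_2)$. With \eqref{pointwise} we obtain $(1-\eps)\Ent(b^2f^2)\le C\Dir(bf)$, as required.
\end{proof}

\section{The power method on trees}\label{sec:trees}
In this section we prepare the proof of Theorem \ref{thmD}. Let $m=2$ and suppose that $d_i=p_i'$ are integers, not both equal to $2$. Put $B_i=d_i-1$, $B=B_1B_2\ge2$ and $\bar d=\max\{d_1,d_2\}$. Constants in this section depend only on $\bar d$.

Let $T$ be positive with $r(T)=1$, and let $u$ be dominant. Put $\pi_i=u_i^{p_i}$, and let $Z\ge1$ be such that all entries of $\pi_1$ and $\pi_2$ are at least $e^{-Z}$. Since $\pi_1,\pi_2$ are the marginals of $G_u$,
\begin{equation}\label{fixed}
u_1=(Tu_2)^{B_1},\qquad u_2=(T^\top u_1)^{B_2},\qquad \pi_1=(Tu_2)^{d_1}.
\end{equation}

\subsection{Messages}
Consider rooted trees with all leaves at height $0$. Nodes at even height have type $2$ and nodes at odd height have type $1$. An inner node of type $i$ has $B_i$ children. We write $d_v,B_v,a_v,u_v,\pi_v$ for the quantities that belong to the type of $v$. Vectors placed at some height are propagated upwards by
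\begin{equation}\label{msg}
\xi_v=\prod_{c}T\xi_c\quad(v\text{ of type }1),\qquad \xi_v=\prod_cT^\top\xi_c\quad(v\text{ of type }2),
\end{equation}
where $c$ runs over the children of $v$. This recursion is multilinear and does not involve $u$.

Let $(X_v)$ be the Markov chain on the tree in which every edge has law $G_u$, and denote its law by $\PP$. Let $M_v$ be the tuple of values at the leaves below $v$. With $(Kg)(k)=\EE[g(X_c)\mid X_v=k]$, equation \eqref{fixed} shows that
\begin{equation}\label{conj}
\xi_c=u_cg_c\ \text{ for all }c\qquad\Longrightarrow\qquad\xi_v=u_v\prod_cKg_c .
\end{equation}
Likelihoods obey the same recursion $g_v=\prod_cKg_c$. Thus, if we start \eqref{msg} from the coordinate vectors given by $M_v$, the result $\xi(M_v)$ is proportional to $u_v\,\PP(M_v\mid X_v=\cdot)$.

\subsection{Two information inequalities}
Fix even integers $s\ge0$ and $t\ge2$. Consider the tree of height $s+t$, with root $o$, and let $V$ be the set of its $L=B^{t/2}$ nodes at height $s$. For $v\in V$, let $P_*$ be the common law of $M_v$. For $O\subset V$ put $M_O=(M_v)_{v\in O}$ and
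\[
\ell_O(k,M_O)=\frac{\PP(M_O\mid X_o=k)}{P_*^{\otimes O}(M_O)},\qquad
\Theta_s=\sum_{v\in V}H(M_v)-H(M_o).
\]

\begin{lem}\label{info}
\begin{enumerate}[(i)]
\item For every integer $R\ge1$ there is an even $s<2R$ with $\Theta_s\le2\bar dLZ/R$.
\item If $O\subset V$ is any function of $(X_o,M_o)$, then
\[
\EE\log\ell_O(X_o,M_O)\le\Theta_s+\frac ZL\,\EE|O|+3\bar d\,tL .
\]
\end{enumerate}
\end{lem}
\begin{proof}
We begin with a general estimate. Let $\nu$ be any law of $(X_v)$ with $\Delta=\KL\nu\PP<\infty$. For each node $v$ let $W_v$ be the values at a fixed set of leaves below $v$, chosen so that $W_v=(W_c)_c$. With respect to $\nu$, define
\[
J_v=\EE\,\KL{\nu(X_v\mid W_v)}{\pi_v},\qquad J_{v|c}=\EE\,\KL{\nu(X_v\mid W_c)}{\pi_v}.
\]
Apply \eqref{BL} to the conditional law of $(X_v,X_c)$ given $W_c$. The chain rule and $\PP(X_v\mid X_c,W_c)=\PP(X_v\mid X_c)$ yield
\[
a_vJ_{v|c}+a_cJ_c\le J_c+\EE\,\KL{\nu(X_v\mid X_c,W_c)}{\PP(X_v\mid X_c)}\le J_c+\Delta .
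\]
As $a_v=B_v/d_v$ and $1-a_c=1/d_c$, summing over $c$ gives
\begin{equation}\label{sdpi}
\frac1{d_v}\sum_cJ_{v|c}\le\frac1{B_v}\sum_c\frac{J_c}{d_c}+\Delta .
\end{equation}
Under $\PP$ the $W_c$ are independent given $X_v$. Hence, under $\nu$, we have $\sum_cH(W_c\mid X_v)-H(W_v\mid X_v)\le\Delta$, and so $I(X_v;W_v)\le\sum_cI(X_v;W_c)+\Delta$. It follows that $J_v\le\sum_cJ_{v|c}+\Delta$, and therefore
\begin{equation}\label{rec}
\frac{J_v}{d_v}\le\frac1{B_v}\sum_c\frac{J_c}{d_c}+2\Delta .
\end{equation}

(i) Take $\nu=\PP$ and $W_v=M_v$. Let $\zeta_k=I(X_v;M_v)/d_v$ for a node $v$ at height $k$, so that $\zeta_0\le Z$. For a node $v$ at height $k+1$, conditional independence and \eqref{sdpi} give
\[
0\le\theta_k:=\sum_cH(M_c)-H(M_v)=\sum_cI(X_v;M_c)-I(X_v;M_v)\le d_v(\zeta_k-\zeta_{k+1}).
\]
Hence $\sum_k\theta_k\le\bar dZ$. For $k\ge s$ there are at most $L\,2^{-\lfloor(k+1-s)/2\rfloor}$ nodes at height $k+1$, so
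\[
\Theta_s\le L\sum_{k\ge s}2^{-\lfloor(k+1-s)/2\rfloor}\theta_k .
\]
Summing over even $s$ gives at most $2\bar dLZ$, which proves (i).

(ii) Fix a value $U$ of $O$, and let $\nu=\PP(\,\cdot\mid O=U)$, so that $\Delta=-\log\PP(O=U)$. Let $W_o=M_U$. Then $J_v\le Z$ for $v\in U$, and $J_v\le\Delta$ for $v\in V\setminus U$. Iterating \eqref{rec} over $t$ levels gives $J_o\le Z|U|/L+(1+2\bar dt)\Delta$. By nonnegativity of relative entropy and the chain rule,
\[
\EE_\nu\log\ell_U\le\KL{\nu_{X_o,M_U}}{\pi_2\otimes P_*^{\otimes U}}\le J_o+\KL{\nu_{M_o}}{P_*^{\otimes V}} .
\]
Now average over $U$. The mean of $\Delta$ is $H(O)\le L$. The mean of the last term is $\Theta_s+I(O;M_o)\le\Theta_s+L$. Since $2+2\bar dt\le3\bar dt$, the claim follows.
\end{proof}

\subsection{Averaging}
For each $v\in V$ draw $M_v^1,\dots,M_v^n$ from $P_*$, all independently. For $\sigma\in\{1,\dots,n\}^V$ put $M^\sigma=(M_v^{\sigma_v})_{v\in V}$, and define
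\[
\Xi(k)=n^{-L}\sum_\sigma\ell_V(k,M^\sigma).
\]
Then $\EE\,\Xi(k)=1$ for each $k$. By \eqref{conj} and multilinearity, $u_2\Xi$ is the result of \eqref{msg} when each $v\in V$ is given the vector
\begin{equation}\label{input}
\frac1n\sum_{b=1}^nu_2\,g(M_v^b),\qquad\text{where }g(M)=\frac{\PP(M_v=M\mid X_v=\cdot)}{P_*(M)}.
\end{equation}

\begin{lem}\label{cover}
For every $\eta\in(0,1)$ one can choose $s,t,n$ with $s+t+\log n=O(Z^{2/3}/\eta)$ such that $\EE\|\Xi-1\|_{L^1(\pi_2)}\le3\eta$.
\end{lem}
\begin{proof}
Let $t\ge2$ be the least even integer with $L\ge Z^{1/3}$. Choose $s$ by Lemma \ref{info}(i), with $R=\lceil Z^{2/3}\rceil$. Then $\Theta_s$, $Z/L$ and $tL$ are all $O(Z^{2/3})$. We can therefore choose $n$ with $\log n=O(Z^{2/3}/\eta)$ and
\[
\tfrac12\log n-Z/L\ge(\Theta_s+3\bar dtL)/\eta,\qquad(1+n^{-1/2})^L-1\le\eta^2 .
\]
Call $(k,M)$ \emph{good} if $\ell_U(k,M_U)\le n^{|U|/2}$ for all $U\subset V$. Let $O$ be a set that violates this inequality at $(X_o,M_o)$ if there is one, and let $O=\emptyset$ otherwise. Since $\ell_\emptyset=1$, we have $\EE\log\ell_O\ge\frac12\EE|O|\log n$. Lemma \ref{info}(ii) now gives $\EE|O|\le\eta$. Thus $(X_o,M_o)$ is good with probability at least $1-\eta$.

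Let $\ell^*$ be $\ell_V$ multiplied by the indicator of the good pairs, and define $\Xi^*$ from $\ell^*$ as above. Then $0\le\Xi^*\le\Xi$, and
\[
\EE\|\Xi-\Xi^*\|_{L^1(\pi_2)}=\|1-\EE\,\Xi^*\|_{L^1(\pi_2)}\le\eta .
\]
Fix $k$, and suppose that $\sigma$ and $\sigma'$ agree exactly on $U$. If $U=\emptyset$, the corresponding terms of $\Xi^*(k)$ are independent. Otherwise, with expectations taken under $P_*^{\otimes V}$, the mean of their product is
\[
\EE\big[\EE[\ell^*\mid M_U]^2\big]\le n^{|U|/2}\,\EE\,\ell_U=n^{|U|/2},
\]
because $\EE[\ell^*\mid M_U]\le\min\{\ell_U,n^{|U|/2}\}$. The fraction of such pairs $(\sigma,\sigma')$ is at most $n^{-|U|}$. Hence the variance of $\Xi^*(k)$ is at most $\sum_{U\ne\emptyset}n^{-|U|/2}\le\eta^2$. The triangle inequality concludes the proof.
\end{proof}

\section{Proof of Theorems \ref{thmA}--\ref{thmD}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thmA}]
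Fix a law $\nu$, and put $\eta=\eps/5$ and $h=\KL\nu{G_w}+\delta/\eps$. Apply Corollary \ref{geo} with $K=1/\eta$ to the deterministic state $(\nu,G_w)$. Since $h\ge\delta/\eps$, we have $L=O_\eps(\log(\delta^{-1}\log N))$. The total length is therefore at most $(\delta^{-1}\log N)^C$, with $C$ independent of $\nu$, and $\phi(Q^l)\le\Lambda$ for all $l$. Set
\[
g_l=\psi^l-\Lambda,\qquad Y_l=\sum_{i\ge1}a_iR_i^l-R_0^l .
\]
Lemma \ref{chain}(iii) gives $g_l\le Y_l+\tau$ for $l<L$. This also holds for $l=L$. Indeed $Y_L=0$, and $g_L\le0$ because $\Psi$ and $\phi$ agree on point masses.

By Lemma \ref{chain}(ii) and \eqref{psi},
\[
Y_l-Y_{l+1}\le\kappa_l(g_{l+1}-g_l)+\kappa_l(H_0^l-H_0^{l+1})-(R_0^l-R_0^{l+1})+m\tau .
\]
By \eqref{price}, this implies
\begin{equation}\label{step}
Y_l+\kappa_lg_l\le Y_{l+1}+\kappa_lg_{l+1}+e_l,
\end{equation}
where $e_l=\eta(R_0^l-R_0^{l+1})+m\tau$ for $l<L-1$ and $e_{L-1}=\eta h+m\tau$. These numbers are nonnegative and their sum is at most $3\eta h$.

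Define $W_l=(Y_l+\kappa_lg_l+\tau)/(1+\kappa_l)$. Then $g_l\le W_l$ and $W_L=\tau$. From \eqref{step},
\[
(1+\kappa_l)W_l\le(1+\kappa_{l+1})W_{l+1}+(\kappa_l-\kappa_{l+1})g_{l+1}+e_l\le(1+\kappa_l)W_{l+1}+e_l .
\]
Hence $W_l\le W_{l+1}+e_l$, and $g_0\le W_0\le\tau+3\eta h\le4\eta h$. On the other hand, \eqref{psi} and Lemma \ref{chain}(i) give
\[
\psi^0\ge\Psi(\nu)-(H(\nu)-H_0^0)\ge\Psi(\nu)-h/K=\Psi(\nu)-\eta h .
\]
We conclude that
\[
\Lambda\ge\Psi(\nu)-5\eta h=\Psi(\nu)-\eps\KL\nu{G_w}-\delta .
\]

(i) If $\Psi(\nu)\ge\log f_T(w)$, then $\KL\nu{G_w}\le d(\nu,w)$ by \eqref{id}. Otherwise $\Lambda>\Psi(\nu)$ by \eqref{output}. In both cases the claim follows from $\log f_T(x)\ge\Lambda$.

(ii) The norm $\|T\|_{p/(1-\eps),w}$ is attained at a point $v=(y_i^{1-\eps}w_i^\eps)_i$ with $y\in\Sp$. Let $\nu(j)=T_j\prod_iv_{i,j_i}/f_T(v)$. Expanding the logarithms gives
\[
\log f_T(v)=\Psi(\nu)-(1-\eps)\,d(\nu,y)-\eps\,d(\nu,w)\le\Psi(\nu)-\eps\,d(\nu,w),
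\]
and (i) applies.

(iii) Take $\nu=G_u$ in (i) and use Lemma \ref{dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We may assume $\gamma\le1$. Put $\eta=\gamma/12$ and $\nu=G_u$. For a state with $\EE\mu=\nu$, let
\[
z_i=H(\nu_i)-H_i=\EE\KL{\mu_i}{\nu_i},\qquad \bar z=\sum_{i\ge1}a_iz_i .
\]
The gap gives $(1+\gamma)\bar z\le z_0$, and \eqref{psi} gives $\psi\ge\log r(T)-z_0$.

We first describe one round. Suppose that $R_0\le h$ and $z_0\le\eta h/K$, where $K\ge4/\eta$, and apply Corollary \ref{geo}. Lemma \ref{chain}(i) gives
\begin{equation}\label{top}
Kz_0^0\le\eta h+h-R_0^0\le2h .
\end{equation}
Sum Lemma \ref{chain}(ii) over $l$, with weights $a_i$, and then sum by parts:
\[
\sum_{i\ge1}a_iR_i^0\le\sum_{l=0}^{L-1}\kappa_l(\bar z^{l+1}-\bar z^l)+\eta h
\le\frac1{1+\gamma}\sum_{l=1}^L(\kappa_{l-1}-\kappa_l)z_0^l+\eta h .
\]
By \eqref{top} and \eqref{price}, the last sum equals
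\[
Kz_0^0+\sum_{l=0}^{L-1}\kappa_l(z_0^{l+1}-z_0^l)\le(\eta h+h-R_0^0)+(1+\eta)R_0^0+\eta h\le(1+3\eta)h .
\]
Now apply Lemma \ref{moves}(ii) to $\Sigma^0$. Since $\phi\le\log r(T)$ and $(1+\gamma)^{-1}\le1-6\eta$, the new state satisfies
\[
\hat R_0\le\sum_{i\ge1}a_iR_i^0+z_0^0\le\Big(\frac{1+3\eta}{1+\gamma}+2\eta\Big)h\le(1-\eta)h,\qquad \hat z_0\le\frac{2h}K .
\]
Thus the two bounds assumed at the start of the round hold again, with $(1-\eta)h$ and $\eta K/4$ in place of $h$ and $K$.

By \eqref{id}, the state $(\nu,G_w)$ has $R_0\le d(\nu,w)\le\log N$ and $z_0=0$. Perform
\[
t=\big\lceil\eta^{-1}\log((m+1)\delta^{-1}\log N)\big\rceil
\]
rounds, starting with $h=\log N$ and $K=(4/\eta)^t$. In every round $L=O_\gamma(t)$, so the total length is at most $(\delta^{-1}\log N)^C$. In the final state, both $R_0$ and $z_0$ are at most $\delta/(m+1)$. Since $R_i\le R_0$, and since the quantity $\hat R_0$ of Lemma \ref{moves}(ii) is nonnegative,
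\[
\Lambda\ge\EE\phi(Q)\ge\psi-\sum_{i\ge1}a_iR_i\ge\log r(T)-\delta .
\]
The first claim follows from \eqref{output}.

If $u$ is positive, write the output as $x=x(\mu)$, where $\Psi(\mu)\ge\Lambda$ by \eqref{output}. Then \eqref{id} and the gap give
\[
\gamma\,d(\mu,u)\le\KL\mu{G_u}-d(\mu,u)=\log r(T)-\Psi(\mu)\le\delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $\eps\le1/4$, $q=2+\eps$ and $\omega=\frac12-\frac1q=\frac\eps{2q}$. For $0<\beta\le\lambda/2$ we define a test. Put
\[
t=\frac{\log(q-1)}{4\beta},\qquad(p_1,p_2)=(2,q'),\qquad w=(\pi^{1/2},\pi^{1/q'}),\qquad T_{kl}=\frac{\pi_kP_t(k,l)}{w_{1,k}w_{2,l}} .
\]
Then $r(T)=\|P_t\|_{2\to q}$, $f_T(w)=1$ and $G_w(k,l)=\pi_kP_t(k,l)$. Apply Theorem \ref{thmA}, with $\eps\omega/2$ in place of $\eps$ and with $\delta=(1-\eps)\omega\delta_0(\eps)/2$. Say that $\beta$ \emph{passes} if $\log f_T(x)\le\delta$. By \eqref{known}, every $\beta\le\alpha$ passes.

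Suppose that $\beta$ passes. Theorem \ref{thmA}(i) and \eqref{id} give, for all $\nu$,
\[
(1-\eps\omega/2)\,d(\nu,w)-\KL\nu{G_w}\le2\delta .
\]
Take $\nu$ from Lemma \ref{coupling}, for which $d(\nu,w)=(1+\omega)\Ent(f^2)$. We obtain
\[
(1-\eps)\,\omega\Ent(f^2)\le t\Dir(f)+2\delta .
\]
Note that $t/\omega\le(1+\eps/2)/\beta$. By homogeneity, continuity and $\Dir(|f|)\le\Dir(f)$, it follows that for all $f$
\[
\Ent(f^2)\le\frac{1+\eps/2}{(1-\eps)\beta}\,\Dir(f)+\delta_0\,\EE f^2 .
\]
The coefficient of $\Dir(f)$ is at least $2/\lambda$, so Lemma \ref{tight} gives $\alpha\ge(1-3\eps)\beta$.

Test $\beta=(1-\eps)^k\lambda/2$ for $k=0,1,\dots$ and return the first value that passes. By \eqref{known}, this takes $O_\eps(\log(2+\log(1/\pi_*)))$ tests. The result satisfies $(1-3\eps)\beta\le\alpha\le\beta/(1-\eps)$, and it remains to rescale $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
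Take $p_1=q'$ and $p_2=p$. Then $r(T)=\|T\|_{p\to q}$, $d_1=q$ and $d_2=p'$. Let $\eta\in(0,1)$ be a small constant, to be chosen last.

Add $\eta N^{-1}\max_jT_j$ to every entry of $T$. On $\Sp$ this changes $f_T$ by at most $\eta\,r(T)$, so it suffices to treat the new matrix. The ratio of any two of its entries is at most $2N/\eta$. By \eqref{fixed} and its analogue for $\pi_2$, we may take $Z=(\bar d+1)\log(2N/\eta)$. Rescaling $T$ only rescales the vectors in \eqref{msg}, so in the analysis we may assume $r(T)=1$.

Take $s,t,n$ from Lemma \ref{cover}, and let $\Xi_1,\dots,\Xi_{d_1}$ be independent copies of $\Xi$. By \eqref{fixed},
\[
y:=\prod_{c=1}^{d_1}T(u_2\Xi_c)=\pi_1\prod_{c=1}^{d_1}K\Xi_c .
\]
The factors $K\Xi_c$ are independent and nonnegative, with mean $1$ at every point, and $K$ is a contraction from $L^1(\pi_2)$ to $L^1(\pi_1)$. Telescoping the product gives $\EE\|y-\pi_1\|_1\le3d_1\eta$. Fix an outcome with $\|y-\pi_1\|_1\le3d_1\eta$.

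The vector $y$ is computed from $T$ and the $d_1L$ inputs \eqref{input}. Each summand $u_2g(M)$ equals $\beta\,\xi(M)/\|\xi(M)\|_1$, where $\xi(M)$ is computed from $T$ and $M$ by \eqref{msg}, and $\beta=\|u_2g(M)\|_1$. We have $1\le\beta\le Ne^Z$, because $\pi_2\le u_2\le1$, $\sum_k\pi_{2,k}g_k=1$ and $g\le e^Z$. Round each $\beta$ to a power of $1+\eta/(d_1L)$. By multilinearity, this changes each entry of $y$ by a factor of at most $e^\eta$.

The algorithm enumerates the parameters $s,t,n$ in the range of Lemma \ref{cover}, the $d_1LnB^{s/2}$ leaf values, and the $d_1Ln$ rounded coefficients. The number of items to be guessed is $\exp(O(Z^{2/3}/\eta))$, so the cost is as claimed. For each choice it computes $y$ and sets
\[
x_1=(y/\|y\|_1)^{a_1},\qquad x_2=(T^\top x_1)^{B_2}.
\]
It returns the vector $x_2$ with the largest ratio $\|Tx_2\|_q/\|x_2\|_p$.

For the choice described above, $\big\|y/\|y\|_1-\pi_1\big\|_1=O(\eta)$. Since $|b^{a_1}-c^{a_1}|^{p_1}\le|b-c|$ for $b,c\ge0$, and $p_1\le2$, we get $\|x_1-u_1\|_{p_1}=O(\sqrt\eta)$. Therefore
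\[
\frac{\|Tx_2\|_q}{\|x_2\|_p}\ge\frac{x_1^\top Tx_2}{\|x_2\|_p}=\|T^\top x_1\|_{p'}\ge1-O(\sqrt\eta).
\]
Choosing $\eta$ to be a small multiple of $\delta^2$ concludes the proof.
\end{proof}

\end{document}
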